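# A Short Proof of the Edge Bounds for Min-$k$-planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drawing of a graph is *min-$k$-planar* if the edges with more than $k$ crossings do not cross one another. Binucci et al. proved that a simple min-$k$-planar drawing with $n\ge 3$ vertices has at most $4n-8$, $5n-10$, and $6n-12$ edges for $k=1,2,3$, respectively, and that the first two bounds are tight. Their proofs for $k=2,3$ rely on discharging and on long case analyses. We obtain all three bounds from one short argument, which needs only a greedy coloring and Euler's formula. It also covers multigraphs with non-homotopic parallel edges.

## 1 Introduction

A basic question about any family of beyond-planar graphs is how many edges its members can have [5]. For *$k$-planar* graphs, which can be drawn with at most $k$ crossings on every edge, Pach and Tóth [9] proved the bound $(k+3)(n-2)$ for $k\le 4$. This is tight for $k=1,2$, and it was later improved for $k=3$ [2,8] and for $k=4$ [1]. Shorter proofs are now known for $k=1,2$, through the Density Formula [7], and for $k=4$ [4]. All these results assume a bound on the number of crossings of every edge. Binucci et al. [3] relaxed this assumption as follows.

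**Definition 1.** Let $k\ge1$. An edge of a drawing is *heavy* if it has more than $k$ crossings. The drawing is *min-$k$-planar* if no two heavy edges cross.

They showed that the bound $(k+3)(n-2)$ still holds for simple min-$k$-planar drawings when $k\le3$, with a separate proof for each $k$. For $k=1$ they augment a plane subgraph to a triangulation. For $k=2$ and $k=3$ they pass to an extremal drawing, classify the faces of its planarization, and redistribute charge among them in several rounds. For $k=3$, the pentagonal faces alone require six cases with further subcases. We are not aware of a simpler proof in the literature.

**Contribution.** We prove the three bounds together (Theorem 1), without modifying the drawing and without classifying faces.

The framework is that of Pach and Tóth [9]: fix a largest crossing-free set $B$ of edges, and count the pieces of the other edges that run from a vertex to the first crossing with $B$. Following Bekos, Kaufmann, and Raftopoulou [2], we call these pieces *sticks*. A plane subgraph that avoids the heavy edges is also used in [3], for $k=1$. We add two ingredients.

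- Before choosing $B$, we set aside a maximal crossing-free set $P$ that contains all heavy edges. Every edge of $B$ then has at most $k$ crossings, and one of them is with $P$.
- Instead of counting sticks face by face, we color them with $k$ colors. Each color class, together with $B$, yields a bipartite plane graph, and so has at most $2n-4$ sticks.

Section 2 fixes the terminology, Section 3 contains the proof, and Section 4 lists open problems.

## 2 Basic Definitions

Graphs may have parallel edges but no self-loops, and they need not be connected. We regard drawings as lying on the sphere. As in [3], all drawings are *simple*: edges are Jordan arcs, adjacent edges meet only at common end-vertices, two independent edges have at most one common point, where they cross properly, and no three edges pass through one crossing. For min-$k$-planar graphs this is a real restriction [6].

**Parallel edges.** Two parallel edges form a closed curve. A drawing is *non-homotopic* if, for every such curve, both open regions bounded by it contain a vertex. Drawings of simple graphs are trivially non-homotopic.

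The multigraph drawings treated in [3] are called *bundle-proper*: among the edges joining two given vertices at most one is crossed, and no two of them bound a face by themselves. These drawings are non-homotopic too. Otherwise, take an inclusion-minimal vertex-free region bounded by two parallel edges. An edge meeting this region would either be parallel to them, against minimality, or cross both of them. Hence the region is a face, which is forbidden.

**Plane sets.** A set of edges is *plane* if no two of them cross. We use the following standard consequence of Euler's formula.

**Property 1.** *A non-homotopic crossing-free drawing with $N\ge3$ vertices has at most $3N-6$ edges, and at most $2N-4$ edges if the graph is bipartite.*

*Proof.* Connect the components by adding bridges; this creates no new cycle. A face of degree two would be a vertex-free region bounded by two parallel edges. Hence every face has degree at least three, and at least four in the bipartite case. Euler's formula gives the bounds. ∎

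## 3 Edge Density of Min-$k$-planar Graphs

Throughout this section, $k\in\{1,2,3\}$ and $\Gamma$ is a non-homotopic min-$k$-planar drawing of a graph $G=(V,E)$ with $n\ge3$ vertices and $m$ edges. The heavy edges form a plane set, so we can choose, in this order:

- an inclusion-maximal plane set $P\subseteq E$ that contains all heavy edges;
- a plane set $B\subseteq E\setminus P$ of maximum cardinality.

The choice of $P$ immediately gives the following.

**Property 2.** *Every edge outside $P$, and in particular every edge of $B$, has at most $k$ crossings and crosses some edge of $P$.*

### 3.1 Sticks and twins

Let $e$ be an edge that crosses some edge of $B$, and let $v$ be an end-vertex of $e$. The part of $e$ from $v$ to its first crossing with an edge $b\in B$ is a *stick*. Its *root* is $v$, its *foot* is that crossing, and its *base* is the one of the two sides of $b$ at which it arrives. Thus $e$ has exactly two sticks, which share at most their foot. A stick of an edge of $P$ is a *$P$-stick*.

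Two sticks *cross* if both contain a crossing point of their two edges. Such a point is never a foot. Sticks with a common root do not cross, and neither do two $P$-sticks.

Let $s,s'$ be two sticks with the same root $v$ and with feet on the same edge $b$. Together with the part of $b$ between their feet, they form a simple closed curve. We call $s$ and $s'$ *twins* if one of the two open regions bounded by this curve, say $\Delta$, contains no vertex.

In this case $\Delta$ meets no edge of $B$. Otherwise we could follow that edge, without meeting the boundary of $\Delta$, to an end-vertex other than $v$, and this vertex would lie in $\Delta$. It follows that $s$ and $s'$ both reach $b$ on the side where $\Delta$ lies. So *twins have the same base*.

If $s$ has two twins $s'$ and $s''$, the two corresponding regions are either nested or glued along $s$. Their difference or their union shows that $s'$ and $s''$ are twins. Hence the sticks that have a twin split into classes of mutual twins, each of size at least two. We call these classes *fans*. A stick with no twin is *single*.

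**Lemma 1.** *(a) At most $k$ sticks have the same base. In particular, a fan has at most $k$ sticks.*

*(b) If a stick $t$ crosses a stick $s$, and the two have different bases, then $t$ crosses every twin of $s$.*

*Proof.* (a) Sticks with the same base have distinct feet, and an edge of $B$ has at most $k$ crossings.

(b) Let $s'$ be a twin of $s$, with $v$, $b$, and $\Delta$ as above, and suppose that $t$ does not cross $s'$. Since $t$ crosses $s$, its edge is not incident to $v$, so its root lies outside the closure of $\Delta$. The stick $t$ crosses $s$ only once, avoids $s'$, and can meet $b$ only at its foot. Therefore $t$ enters $\Delta$ through $s$ and stays in $\Delta$ until its foot. As $\Delta$ meets no edge of $B$, this foot lies on $b$ and is reached from $\Delta$. So $t$ has the same base as $s$, a contradiction. ∎

### 3.2 Coloring the sticks

**Lemma 2.** *(a) Sticks of different fans do not cross.*

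*(b) No $P$-stick crosses a stick of a fan of size $k$.*

*Proof.* (a) Suppose that sticks $s$ and $t$ of different fans cross. Let $s'$ be a twin of $s$, and let $t'$ be a twin of $t$. Since $k\le3$, these four sticks cannot share a base, so the two fans have different bases. By Lemma 1(b), applied three times, each of $s,s'$ crosses each of $t,t'$. Two $P$-sticks never cross, so one of the two pairs, say $s,s'$, contains no $P$-stick.

Let $e,e'\notin P$ be the edges of $s,s'$, and let $b\in B$ be the edge containing their feet. Each of $e,e'$ crosses $b$ and the edges of $t$ and $t'$. The latter two edges are distinct and do not belong to $B$. By Property 2 and $k\le3$, the edges $e$ and $e'$ have no further crossing. Hence $(B\setminus\{b\})\cup\{e,e'\}$ is a plane subset of $E\setminus P$ that is larger than $B$, a contradiction.

(b) Let $F$ be a fan of size $k$, with feet on $b\in B$. By Property 2, these $k$ feet are all the crossings of $b$, and one of them is a crossing with an edge of $P$. So $F$ contains a $P$-stick.

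Let $t$ be a stick that crosses a member of $F$. Then $t\notin F$, so by Lemma 1(a) its base differs from that of $F$. By Lemma 1(b), $t$ crosses all members of $F$, including the $P$-stick. Hence $t$ is not a $P$-stick. ∎

**Lemma 3.** *The sticks can be colored with $1,\dots,k$ so that two sticks of the same color neither cross nor are twins.*

*Proof.* We color the sticks in three steps.

**Step 1.** In each fan, of size $j$ say, use each of the colors $1,\dots,j$ once. We have $j\le k$ by Lemma 1(a), and no two of the sticks colored so far cross by Lemma 2(a).

**Step 2.** Give color $k$ to all single $P$-sticks. They do not cross each other. In Step 1, color $k$ was used only in fans of size $k$, and by Lemma 2(b) they do not cross these fans.

**Step 3.** Every remaining stick is single and belongs to an edge outside $P$. That edge has at most $k$ crossings, one of which is the foot, so the stick crosses at most $k-1$ other sticks. Color the remaining sticks greedily, one at a time. ∎

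### 3.3 Density of min-1-, min-2-, and min-3-planar graphs

**Lemma 4.** *Let $S$ be a set of sticks, no two of which cross or are twins. Then $|S|\le 2n-4$.*

*Proof.* The drawing formed by $V$, $B$, and $S$ has no crossings. For each $b\in B$, take an arc in the interior of $b$ that contains all feet on $b$, and contract it to a new vertex $x_b$. This gives a crossing-free drawing of a bipartite graph with vertex classes $V$ and $\{x_b : b\in B\}$. Its edges are the $2|B|$ halves of the edges of $B$ and the sticks of $S$.

The two halves of $b$ lead to distinct vertices, and neither of these is the root of a stick with foot on $b$. So two parallel edges must come from two sticks with the same root and with feet on the same edge. These sticks are not twins, so both regions they bound contain a vertex of $V$. The drawing is thus non-homotopic, and Property 1 gives
$$2|B|+|S|\le 2(n+|B|)-4 .$$
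Hence $|S|\le 2n-4$. ∎

**Theorem 1.** *For $k\in\{1,2,3\}$, every simple non-homotopic min-$k$-planar drawing with $n\ge3$ vertices has at most $(k+3)(n-2)$ edges. For $k=1,2$, the bound is attained by simple graphs for infinitely many $n$.*

*Proof.* Consider first the edges that cross no edge of $B$. By the maximality of $B$, they all belong to $B\cup P$. None of them crosses an edge of $B$, and $P$ is plane, so they form a plane set. By Property 1, applied with all $n$ vertices, there are at most $3n-6$ such edges.

Every other edge has two sticks, and by Lemmas 3 and 4 there are at most $k(2n-4)$ sticks in total. Therefore
$$m\le 3n-6+\tfrac12\,k\,(2n-4)=(k+3)(n-2).$$

For tightness we recall the classical $k$-planar examples (see [9]). Let $k\in\{1,2\}$, and take a 3-connected plane graph whose faces all have degree $k+3$. Arbitrarily large ones are obtained from the cube ($k=1$) or the dodecahedron ($k=2$) by repeatedly gluing a new copy into a face. Such a graph has $\frac{2(n-2)}{k+1}$ faces and $\frac{(k+3)(n-2)}{k+1}$ edges.

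Draw all $\frac{k(k+3)}2$ diagonals inside each face, as in a convex polygon. By 3-connectivity, no parallel edges arise. Every diagonal has exactly $k$ crossings, so the drawing is min-$k$-planar, and it has $(k+3)(n-2)$ edges. ∎

## 4 Final Remarks and Open Problems

The hypothesis $k\le3$ enters the upper bound only through Lemma 2(a). For $k=4$, the proof of that lemma no longer prevents two fans from crossing. Does the bound $7(n-2)$, proved for 4-planar graphs in [9], nevertheless hold for min-4-planar graphs?

For $k=3$, Binucci et al. [3] construct min-3-planar multigraphs with $\frac{17}{3}(n-2)$ edges. To our knowledge, the gap between this value and $6(n-2)$ is still open. Lowering the upper bound would amount to showing that the three color classes of Lemma 3 and the plane set in the proof of Theorem 1 cannot all be close to their maximum sizes at once.

## References

1. Ackerman, E.: On topological graphs with at most four crossings per edge. Comput. Geom. 85, 101574 (2019)
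2. Bekos, M.A., Kaufmann, M., Raftopoulou, C.N.: On the density of non-simple 3-planar graphs. In: GD 2016. arXiv:1602.04995
3. Binucci, C., Büngener, A., Di Battista, G., Didimo, W., Dujmović, V., Hong, S.-H., Kaufmann, M., Liotta, G., Morin, P., Tappini, A.: Min-$k$-planar drawings of graphs. J. Graph Algorithms Appl. 28(2), 1–35 (2024). arXiv:2308.13401
4. Büngener, A.: A simplified proof for the edge density of 4-planar graphs. arXiv:2509.20999 (2025)
5. Didimo, W., Liotta, G., Montecchiani, F.: A survey on graph drawing beyond planarity. ACM Comput. Surv. 52(1) (2019)
6. Hliněný, P., Ködmön, L.: Note on min-$k$-planar drawings of graphs. In: GD 2024. arXiv:2401.11610
7. Kaufmann, M., Klemz, B., Knorr, K., Reddy, M.M., Schröder, F., Ueckerdt, T.: The Density Formula: One lemma to bound them all. In: GD 2024. arXiv:2311.06193
8. Pach, J., Radoičić, R., Tardos, G., Tóth, G.: Improving the crossing lemma by finding more crossings in sparse graphs. Discrete Comput. Geom. 36(4), 527–552 (2006)
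9. Pach, J., Tóth, G.: Graphs drawn with few crossings per edge. Combinatorica 17(3), 427–439 (1997)
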